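\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\intercal}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spr}{spr}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}

\title{Equiangular subspaces beyond the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are at most quadratically many equiangular lines in $\R^n$, and the polynomial method gives related bounds for $k$-dimensional subspaces under several notions of distance. It does not apply to the geodesic distance of the Grassmannian, and Balla and Sudakov asked for a method that does. We prove that at most $n^{O(k^3)}$ subspaces of dimension $k$ in $\R^n$ can be at equal geodesic distances, which is the first polynomial bound for fixed $k \geq 2$. We also show that no polynomial bound holds uniformly in $k$, by constructing $\exp(\Omega(n^{1/3}))$ such subspaces. For the Fubini-Study distance, we lower the best known bound from order $n^{2k}$ to order $n^{k+1}$, which is within a factor $O(n)$ of the truth.
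\end{abstract}

\section{Introduction} \label{introduction}

Lines through the origin of $\R^n$ are \emph{equiangular} if the angle between two of them does not depend on the pair. Gerzon (see \cite{LS73}) proved that there are at most $\binom{n+1}{2}$ such lines, and de Caen \cite{dC00} showed that this has the right order of magnitude. For more recent progress, especially when the angle is prescribed, see \cite{B21, BDKS18, JTYZZ21}.

To ask the same question in higher dimensions, let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$. We represent $U \in \Gr(k,n)$ by an $n \times k$ matrix $\U$ whose columns are an orthonormal basis of $U$. The \emph{principal angles} $0 \leq \theta_1 \leq \ldots \leq \theta_k \leq \pi/2$ between $U$ and $V$ are the angles whose cosines are the singular values of $\U^\T \V$. Given a function $d$ of these angles, a set of subspaces is \emph{equiangular with respect to $d$} if $d$ takes the same value $\alpha$ on all pairs of distinct members. Following Balla and Sudakov \cite{BS19}, we write $N^d_\alpha(k,n)$ for the largest size of such a set in $\Gr(k,n)$, and $N^d(k,n)$ for its maximum over $\alpha$. Three standard choices are the geodesic, chordal and Fubini-Study distances
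\[
d_G = \Big( \sum_{l=1}^k \theta_l^2 \Big)^{1/2}, \qquad
d_C = \Big( \sum_{l=1}^k \sin^2 \theta_l \Big)^{1/2}, \qquad
d_{FS} = \arccos \prod_{l=1}^k \cos \theta_l .
\]
The first is the Riemannian distance on the Grassmannian \cite{W67}, and for $k=1$ all three give the problem of equiangular lines.

Conway, Hardin, and Sloane \cite{CHS96} showed that $N^{d_C}(k,n) \leq \binom{n+1}{2}$ for every $k$. Balla and Sudakov \cite{BS19} proved bounds of order $n^{2k}$ for $d_{FS}$, and for distances that select one of the principal angles when $\alpha > 0$. Wang and Ye \cite{WY25} later refined these two bounds without changing the exponent. All of these proofs express the condition of being equiangular by polynomial equations and then count dimensions. The geodesic distance is transcendental, and the problem of bounding $N^{d_G}(k,n)$ by some other method was posed in \cite{BS19}, along with that of finding the order of magnitude of $N^{d_{FS}}(k,n)$.

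In \cref{geodesic,construction} we prove that there are absolute constants $c, C > 0$ such that
\[
\exp\left( c \min\{ k^{1/2}, n^{1/3} \} \right) \leq N^{d_G}(k,n) \leq n^{Ck^3} \qquad \text{for all } 1 \leq k \leq n/2 .
\]
Thus $N^{d_G}(k,n)$ is polynomial in $n$ for each fixed $k$, but its maximum over $k$ is exponential in a power of $n$. The latter may be surprising, since $d_C \leq d_G \leq \frac{\pi}{2} d_C$ and the chordal distance never admits more than $\binom{n+1}{2}$ equiangular subspaces. In \cref{fubini} we show that $N^{d_{FS}}(k,n)$ lies between $\Omega(n^k)$ and $O(n^{k+1})$ for fixed $k$. \Cref{concluding} contains a consequence for the rotation group and some open problems.

\section{Geodesic distance} \label{geodesic}

The Grassmannian has nonnegative curvature, so a comparison of volumes gives $N^{d_G}(k,n) \leq 3^{k(n-k)}$; see Mann \cite{M13} for bounds of this kind. We are not aware of any earlier bound that is subexponential in $n$, even for planes.

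\begin{theorem} \label{t_upper}
There is an absolute constant $C$ such that $N^{d_G}(k,n) \leq n^{Ck^3}$ for all $1 \leq k < n$.
\end{theorem}

The proof replaces the rank of a matrix by positivity, in the tradition of Delsarte, Goethals, and Seidel \cite{DGS77}. As in \cite{BDKS18}, we pass to a subfamily in which the inner products have a large common part, and we study what remains after this part is removed. The new ingredient is a determinantal inequality for $d_G$, which bounds the high moments of the remainder. These moments cannot be so small unless the remainder has a dominant direction, and this direction can then be added to the common part. Repeating the argument makes the remainder too small to fit in $\R^n$.

We write $\inprod{A}{B} = \tr(A^\T B)$, and $\|\cdot\|_F$, $\|\cdot\|_1$, $\|\cdot\|_{\op}$ for the Frobenius, trace and operator norms. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A \emph{kernel} on a finite set $S$ is a symmetric matrix indexed by $S$. Sums and entrywise products of positive semidefinite kernels are positive semidefinite, and the average entry of such a kernel is nonnegative. We also use the fact that a ball of radius $R$ in a $D$-dimensional normed space can be covered by at most $(1 + 4R/\delta)^D$ sets of diameter at most $\delta$.

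Let $g(x) = -(\arccos x)^2$ for $0 \leq x \leq 1$, so that $g'(\cos \theta) = 2\theta / \sin \theta$. Extend $g$ to $\R$ linearly, with slope $\pi$ to the left of $0$ and slope $2$ to the right of $1$. Then $g$ is continuously differentiable and $2 \leq g' \leq \pi$. For a $k \times k$ matrix $M$ with singular values $\sigma_l$, and a symmetric $k \times k$ matrix $A$ with eigenvalues $\lambda_l$, define
\[
F(M) = \sum_{l=1}^k g(\sigma_l), \qquad \Phi(A) = \sum_{l=1}^k g(\lambda_l).
\]
These functions agree on positive semidefinite matrices, and $F(\U^\T \V) = -d_G(U,V)^2$. A perturbation moves the ordered vector of singular values, or of eigenvalues in the symmetric case, by at most its trace norm in $\ell_1$. Moreover, a positive semidefinite perturbation does not decrease any eigenvalue (see \cite[Chapters III and IV]{Bh97} for both facts). Hence
\begin{equation} \label{lipschitz}
\begin{gathered}
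|F(M) - F(M')| \leq \pi \|M - M'\|_1, \qquad |\Phi(A) - \Phi(A')| \leq \pi \|A - A'\|_1, \\
\Phi(A + P) \geq \Phi(A) + 2 \tr P \quad \text{for } P \succeq 0 .
\end{gathered}
\end{equation}
Although $F$ is not convex, the following lemma plays the role of a supporting hyperplane.

\begin{lemma} \label{l_tangent}
Let $A \preceq I$ be a symmetric $k \times k$ matrix and let $T = \frac12 g'(A)$, so that $I \preceq T \preceq \frac{\pi}{2} I$. Then every $k \times k$ matrix $Z$ satisfies
\[
|\det(I + TZ)| \leq \exp\left( \frac{F(A+Z) - \Phi(A)}{2} \right).
\]
\end{lemma}
\begin{proof}
Let $\psi(x) = 2/g'(x) - x$. We claim that $\psi$ is nonincreasing. This is clear outside $[0,1]$. Inside, we have $\psi(\cos\theta) = \theta^{-1}\sin \theta - \cos \theta$, whose derivative in $\theta$ has the sign of $\theta \cos\theta + (\theta^2 - 1)\sin\theta$. This expression vanishes at $0$ and has derivative $\theta \sin\theta + \theta^2 \cos\theta \geq 0$ on $[0,\pi/2]$, which proves the claim. Since $\psi(1) = 0$, it follows that $\psi \geq 0$ on $(-\infty, 1]$.

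Fix $\lambda \leq 1$, and note that $\psi(\lambda) + \lambda > 0$. On the interval $\sigma > -\psi(\lambda)$, the derivative of $g(\sigma) - 2\log(\psi(\lambda) + \sigma)$ has the sign of $\psi(\lambda) - \psi(\sigma)$, so this function is minimized at $\sigma = \lambda$. Thus
\begin{equation} \label{scalar}
\frac{\psi(\lambda) + \sigma}{\psi(\lambda) + \lambda} \leq \exp\left( \frac{g(\sigma) - g(\lambda)}{2} \right) \qquad \text{for all } \sigma \geq 0 .
\end{equation}

Now let $\lambda_1 \geq \ldots \geq \lambda_k$ be the eigenvalues of $A$, and let $A + Z = P \Sigma Q^\T$ be a singular value decomposition with singular values $\sigma_1 \geq \ldots \geq \sigma_k$. The matrix $D = \psi(A) = T^{-1} - A$ is positive semidefinite, with eigenvalues $\psi(\lambda_1) \leq \ldots \leq \psi(\lambda_k)$. We have $D + A + Z = (D^{1/2}, P\Sigma^{1/2})(D^{1/2}, Q\Sigma^{1/2})^\T$, so the Cauchy--Binet formula and the Cauchy--Schwarz inequality give
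\[
\det(D + A + Z)^2 \leq \det(D + P\Sigma P^\T) \det(D + Q\Sigma Q^\T).
\]
Fiedler \cite{F71} proved that $\det(X+Y) \leq \prod_l (x_l + y_l)$ for positive semidefinite matrices $X, Y$ with eigenvalues $x_1 \leq \ldots \leq x_k$ and $y_1 \geq \ldots \geq y_k$. Applying this to both factors, we obtain
\[
|\det(I + TZ)| = \frac{|\det(D + A + Z)|}{\det(D + A)} \leq \prod_{l=1}^k \frac{\psi(\lambda_l) + \sigma_l}{\psi(\lambda_l) + \lambda_l},
\]
and the lemma follows from \eqref{scalar}.
\end{proof}

We also need a version of the moment inequalities of Sidelnikov \cite{S74} and Welch \cite{W74} that takes the shape of the distribution into account.

\begin{lemma} \label{l_gauss}
Let $x, x'$ be independent copies of a finitely supported random vector in $\R^D$, let $Q \neq 0$ be a positive semidefinite $D \times D$ matrix, and let $t$ be a positive integer. Then
\[
\left( \E \inprod{x}{x'}^{2t} \right)^{1/t} \geq \frac{t}{e} \cdot \frac{(\E\, x^\T Q x)^2}{\|Q\|_F^2 + 2t \|Q\|_{\op}^2}.
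\]
\end{lemma}
\begin{proof}
Let $y, y'$ be centred Gaussian vectors with covariance $Q$, independent of each other and of $x$. The Cauchy--Schwarz inequality for the tensors $\E x^{\otimes 2t}$ and $\E y^{\otimes 2t}$ gives
\[
\left( \E \inprod{x}{y}^{2t} \right)^2 \leq \E \inprod{x}{x'}^{2t} \cdot \E \inprod{y}{y'}^{2t}.
\]
Here $\E \inprod{x}{y}^{2t} = (2t-1)!!\, \E (x^\T Q x)^t \geq (2t-1)!!\, (\E\, x^\T Q x)^t$. Similarly $\E \inprod{y}{y'}^{2t} = (2t-1)!!\, \E X^t$, where $X = \sum_l q_l^2 \xi_l^2$, the $q_l$ are the eigenvalues of $Q$, and the $\xi_l$ are independent standard Gaussians. For $1 \leq s \leq t$, Gaussian integration by parts gives
\[
\E X^s = \sum_l q_l^2\, \E\left[ X^{s-1} + 2(s-1) q_l^2 \xi_l^2 X^{s-2} \right] \leq \left( \|Q\|_F^2 + 2t \|Q\|_{\op}^2 \right) \E X^{s-1}.
\]
Combining these estimates with $(2t-1)!! \geq t! \geq (t/e)^t$ proves the lemma.
\end{proof}

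For the rest of this section, fix subspaces $U_1, \ldots, U_m \in \Gr(k,n)$ at common geodesic distance $\alpha > 0$, and note that $\alpha^2 \leq k\pi^2/4 \leq 2.5k$. Using the polar decomposition, choose the representatives so that every $\U_1^\T \U_i$ is symmetric and positive semidefinite. Write $M_{ij} = \U_i^\T \U_j$, so that $F(M_{ij}) = -\alpha^2$ for $i \neq j$ and $F(M_{ii}) = 0$.

Given a nonempty set $S \subseteq [m]$ and an $n \times k$ matrix $Y$, which will be the common part, define
\begin{gather*}
W_i = \U_i - Y, \qquad A_i = I - W_i^\T W_i, \qquad \Delta_i(Y) = -\alpha^2 - \Phi(A_i), \\
\spr(S,Y) = \max_{i,j \in S} \| Y^\T (\U_i - \U_j) \|_1 .
\end{gather*}
For a number $\rho$ with $\alpha^2/(40n) \leq \rho \leq 100\alpha^2$, we call $(S,Y)$ a \emph{$\rho$-cluster} if $\spr(S,Y) \leq \rho/100$ and $\Delta_i(Y) \leq \rho$ for all $i \in S$. Expanding the definitions shows that $M_{ij} - A_s - W_i^\T W_j = Y^\T(\U_j - \U_s) + (\U_i - \U_s)^\T Y$. Also, \eqref{lipschitz} gives $0 = \Phi(I) \geq \Phi(A_i) + 2\|W_i\|_F^2$. In a $\rho$-cluster we therefore have
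\begin{equation} \label{cluster}
\| M_{ij} - A_s - W_i^\T W_j \|_1 \leq \frac{\rho}{50} \quad \text{and} \quad \|W_i\|_F^2 \leq \frac{\alpha^2 + \rho}{2} \leq 51 \alpha^2 \qquad \text{for all } i,j,s \in S .
\end{equation}
Below, $\E$ denotes the average over independent uniform $i, j \in S$, which are allowed to be equal. We set
\[
t = 10^5 k^2 \qquad \text{and} \qquad m_0 = \left( 40 n e^{250k} \right)^{2t+1}.
\]

\begin{lemma} \label{l_moments}
If $(S,Y)$ is a $\rho$-cluster with $\rho \leq 1$ and $|S| \geq m_0$, then $\E \inprod{W_i}{W_j}^{2t} \leq (2\rho)^{2t}$.
\end{lemma}
\begin{proof}
Fix $s \in S$, let $T = \frac12 g'(A_s)$, and define $f(i,j) = \det(I + T W_i^\T W_j) - 1$. With $X_i = W_i T^{1/2}$, we have
\[
f(i,j) = \det(I + X_i^\T X_j) - 1 = \sum_{r=1}^k \inprod{\wedge^r X_i}{\wedge^r X_j},
\]
where $\wedge^r X$ is the matrix of $r \times r$ minors of $X$. Each summand is a positive semidefinite kernel. The first one equals $\inprod{W_i}{W_j} + \tr(W_i (T - I) W_j^\T)$, and $T \succeq I$. Thus $f(i,j)$ is the sum of $\inprod{W_i}{W_j}$ and another positive semidefinite kernel. By the binomial theorem,
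\begin{equation} \label{positivity}
\E \inprod{W_i}{W_j}^{2t} \leq \E f^{2t} \qquad \text{and} \qquad \E f^{2t+1} \geq 0 .
\end{equation}

For $i \neq j$, \eqref{lipschitz} and \eqref{cluster} give $F(A_s + W_i^\T W_j) - \Phi(A_s) \leq \Delta_s(Y) + \pi\rho/50 \leq 1.1\rho$. Hence \Cref{l_tangent} implies that $f(i,j) \leq e^{0.55\rho} - 1 \leq \rho$. On the diagonal, \eqref{cluster} gives
\[
f(i,i) \leq \exp\left( \tfrac{\pi}{2} \|W_i\|_F^2 \right) - 1 \leq 81\alpha^2 e^{81\alpha^2} \leq \alpha^2 e^{250k} \leq 40 n e^{250k} \rho .
\]
Since $i = j$ with probability at most $1/m_0$, the positive part of $f$ satisfies $\E f_+^{2t+1} \leq 2\rho^{2t+1}$. The second inequality in \eqref{positivity} now gives $\E |f|^{2t+1} \leq 2\, \E f_+^{2t+1} \leq (2\rho)^{2t+1}$. Therefore $\E f^{2t} \leq (2\rho)^{2t}$, and the first inequality in \eqref{positivity} finishes the proof.
\end{proof}

The next lemma enlarges the common part. Let $\eta = \eta(\rho)$ be $10^{-6}/k$ if $\rho \leq 1$ and $10^{-6}\rho/k^2$ if $\rho > 1$. Since $\rho \leq 250k$, we always have $10^{-6}/k^2 \leq \eta \leq 1/2$.

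\begin{lemma} \label{l_increment}
Let $(S,Y)$ be a $\rho$-cluster with $|S| \geq m_0$, and suppose that $\Delta_s(Y) > \rho/2$ for some $s \in S$. Then there are a set $S' \subseteq S$ with $|S'| \geq (2k)^{-Ck}|S|$ and a matrix $Y'$ such that
\[
\spr(S',Y') \leq \spr(S,Y) + \frac{\eta\rho}{400} \qquad \text{and} \qquad \Delta_i(Y') \leq \Delta_i(Y) - \eta\rho \quad \text{for all } i \in S' .
\]
\end{lemma}
\begin{proof}
Let $B = \E\, W_i W_i^\T$, $b = \|B\|_F$ and $\beta = \|B\|_{\op}$. We first bound $b$ from below. The matrix $\overline{M} = \E M_{ij} = (\E \U_i)^\T (\E \U_i)$ is positive semidefinite, so $F(\overline{M}) = \Phi(\overline{M})$. If $\xi = \E \|M_{ij} - A_s\|_1$, then $\|\overline{M} - A_s\|_1 \leq \xi$ and $\E\|M_{ij} - \overline{M}\|_1 \leq 2\xi$. By \eqref{lipschitz},
\[
-\alpha^2 \leq \E F(M_{ij}) \leq \Phi(\overline{M}) + 2\pi\xi \leq \Phi(A_s) + 3\pi\xi .
\]
Thus $\xi > \rho/(6\pi)$, and \eqref{cluster} gives $\E\|W_i^\T W_j\|_1 \geq \rho/(6\pi) - \rho/50 \geq \rho/31$. Since $\|\cdot\|_1^2 \leq k \|\cdot\|_F^2$ for $k \times k$ matrices and $\E \|W_i^\T W_j\|_F^2 = b^2$, we obtain
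\begin{equation} \label{frobenius}
\rho^2 \leq 961 k b^2 .
\end{equation}

Let $u$ be a unit eigenvector of $B$ with eigenvalue $\beta$, and let $a_i = W_i^\T u \in \R^k$, so that $\E |a_i|^2 = \beta$. We claim that
\begin{equation} \label{direction}
\beta \geq 2\eta\rho \qquad \text{and} \qquad \E |a_i|^4 \leq C k^2 \rho^2 .
\end{equation}
If $\rho > 1$, then \eqref{cluster} gives $|a_i|^2 \leq \|W_i\|_F^2 \leq 128k \leq 128 k\rho$. It also gives $\tr B \leq 128k$, so $\beta \geq b^2/\tr B \geq \rho^2/(961 \cdot 128 k^2) \geq 2\eta\rho$, as required.

If $\rho \leq 1$, apply \Cref{l_gauss} to $x = W_i \in \R^{nk}$ and the operator $Q \colon X \mapsto BX$. We have $\E \inprod{W_i}{BW_i} = b^2$, $\|Q\|_F^2 = kb^2$ and $\|Q\|_{\op} = \beta$. Together with \Cref{l_moments} and \eqref{frobenius}, this yields
\[
b^4 \leq 4e\rho^2 \left( \frac{kb^2}{t} + 2\beta^2 \right) \leq 0.11\, b^4 + 22 \rho^2 \beta^2 .
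\]
Hence $\beta \geq b^2/(5\rho) \geq \rho/(4805k) \geq 2\eta\rho$. Moreover, for any $X$ with $\|X\|_F = 1$, \Cref{l_moments} gives
\[
\E \inprod{W_i}{X}^4 \leq \left\| \E W_i^{\otimes 4} \right\| = \left( \E \inprod{W_i}{W_j}^4 \right)^{1/2} \leq 4\rho^2 .
\]
Each coordinate of $a_i$ has the form $\inprod{W_i}{X}$ for such an $X$, so $\E|a_i|^4 \leq 4k^2\rho^2$. This proves \eqref{direction}.

Define $R > 0$ by $R^2 = 4\, \E|a_i|^4/\beta$, so that $4\beta \leq R^2 \leq Ck^4\rho$. The indices with $|a_i|^2 < \beta/2$ contribute at most $\beta/2$ to $\E|a_i|^2$, and those with $|a_i| > R$ contribute at most $\beta/4$. Therefore the proportion of $i \in S$ with $\beta/2 \leq |a_i|^2 \leq R^2$ is at least $\beta/(4R^2) \geq ck^{-6}$. Let $\delta = \eta\rho/(400R)$, and note that $R/\delta \leq Ck^6$ and $\pi\delta^2 \leq \beta/2$. By covering the ball of radius $R$ in $\R^k$, we find $S' \subseteq S$ with $|S'| \geq (2k)^{-Ck}|S|$ such that
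\[
\beta/2 \leq |a_i|^2 \leq R^2 \qquad \text{and} \qquad |a_i - a_j| \leq \delta \qquad \text{for all } i,j \in S' .
\]

Let $a$ be one of the vectors $a_i$ with $i \in S'$, and put $Y' = Y + ua^\T$. This changes $Y^\T(\U_i - \U_j)$ by $a(a_i - a_j)^\T$, whose trace norm is at most $R\delta = \eta\rho/400$ for $i,j \in S'$. It also replaces $A_i$ by
\[
A_i' = A_i + a_i a_i^\T - (a_i - a)(a_i - a)^\T .
\]
By \eqref{lipschitz} and \eqref{direction}, $\Phi(A_i') - \Phi(A_i) \geq 2|a_i|^2 - \pi\delta^2 \geq \beta/2 \geq \eta\rho$ for all $i \in S'$.
\end{proof}

\begin{proof}[Proof of \Cref{t_upper}]
We start with $S = [m]$ and $Y = \U_1$. Since $M_{1i}$ is positive semidefinite and $1 - \cos\theta \leq \theta^2/2$, we have $\|W_i\|_F^2 = 2\|I - M_{1i}\|_1 \leq \alpha^2$. It follows that $\spr(S,Y) \leq \alpha^2$ and, by \eqref{lipschitz}, that $\Delta_i(Y) \leq \pi\alpha^2$. Thus $(S,Y)$ is a $100\alpha^2$-cluster.

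Suppose that we have a $\rho$-cluster with $\rho \geq \alpha^2/(20n)$. We turn it into a $\rho/2$-cluster as follows, assuming for now that $S$ always keeps at least $m_0$ elements. The $k \times k$ matrices $Y^\T \U_i$ with $i \in S$ lie in a ball of radius $\rho/100$ in the trace norm. Keeping at least a $17^{-k^2}$ fraction of $S$, we may therefore assume that $\spr(S,Y) \leq \rho/400$. Now apply \Cref{l_increment} as long as some $s \in S$ has $\Delta_s(Y) > \rho/2$. This stops after at most $\lceil 1/(2\eta) \rceil \leq 1/\eta$ applications, during which $\spr(S,Y)$ never exceeds $\rho/200$. So we have a $\rho$-cluster at every stage, and a $\rho/2$-cluster at the end.

Repeat this halving until $\rho < \alpha^2/(20n)$. There are $O(\log n)$ rounds, and the sum of $1/\eta(\rho)$ over them is $O(k^2 + k\log n)$, where the first term accounts for the rounds with $\rho > 1$. In total, $|S|$ decreases by a factor of at most
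\[
17^{O(k^2 \log n)} (2k)^{O(k^3 + k^2\log n)} \leq n^{O(k^3)} .
\]
Since also $m_0 \leq n^{O(k^3)}$, our assumption $|S| \geq m_0$ is justified if $m > n^{Ck^3}$ for a large enough $C$.

In that case the final cluster has $\rho < \alpha^2/(20n) \leq 1$, and \Cref{l_moments} gives
\[
\left( \E \inprod{W_i}{W_j}^2 \right)^{1/2} \leq 2\rho < \frac{\alpha^2}{10n}.
\]
On the other hand, $2(1 - \cos\theta) \geq 0.8\,\theta^2$ on $[0,\pi/2]$, so for $i \neq j$ we have $\|W_i - W_j\|_F^2 \geq 2k - 2\|M_{ij}\|_1 \geq 0.8\alpha^2$. Hence $\E\|W_i\|_F^2 \geq \frac12 \E\|W_i - W_j\|_F^2 \geq \alpha^2/5$. The second moment matrix of the random vector $W_i \in \R^{nk}$ has trace $\E\|W_i\|_F^2$ and squared Frobenius norm $\E\inprod{W_i}{W_j}^2$. Therefore
\[
\left( \E \inprod{W_i}{W_j}^2 \right)^{1/2} \geq \frac{\E\|W_i\|_F^2}{\sqrt{nk}} \geq \frac{\alpha^2}{5n},
\]
a contradiction.
\end{proof}

\section{Large equiangular sets} \label{construction}

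Adding a common new coordinate direction to all subspaces of a family only creates principal angles equal to $0$. Thus, as noted for $d_C$ in \cite{BS19}, we have
\begin{equation} \label{padding}
N^{d_G}(k+1,n+1) \geq N^{d_G}(k,n).
\end{equation}
With de Caen's lines, this gives $N^{d_G}(k,n) = \Omega(n^2)$ for $k \leq n/2$. One might expect this to be close to the truth, in view of the chordal distance, or of the flat $n$-dimensional torus, in which Ge, Xu, and Zhou \cite{GXZ26} showed that at most $O(n \log n)$ points are at equal geodesic distances. We show that it is far from the truth.

\begin{theorem} \label{t_lower}
There is an absolute constant $c > 0$ such that for all $1 \leq k \leq n/2$,
\[
N^{d_G}(k,n) \geq \exp\left( c \min\{ k^{1/2}, n^{1/3} \} \right).
\]
\end{theorem}

We will attach a subspace to each word of a code, in such a way that the geodesic distance depends only on the Hamming distance. We then make this dependence constant on an interval containing all distances of a random code. Topological arguments have been used before to make distances exactly equal in normed spaces \cite{SV08}, with one unknown for each pair of points. Here one unknown for each Hamming distance will suffice.

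Let $\phi(x) = (\arccos|x|)^2$ for $-1 \leq x \leq 1$, the squared angle between two lines spanned by unit vectors with inner product $x$. Its restriction to $[0,1]$ is smooth up to both endpoints, with
\[
\phi'(\cos\theta) = -\frac{2\theta}{\sin\theta} \qquad \text{and} \qquad \phi''(\cos\theta) = \frac{2(\sin\theta - \theta\cos\theta)}{\sin^3\theta} \in [0,2].
\]
In particular $\phi'(0+) = -\pi$ and $\phi''(0+) = 2$. So $\phi$ is convex on each side of $0$, but has a concave corner at $0$. The construction plays these two features against each other.

For words $x, y \in [q]^\ell$, let $p(x,y)$ be the proportion of positions in which they agree. For $r \in \{0,1,2\}$ and $\gamma, b, p \in [0,1]$, define
\[
f_{r,\gamma,b}(p) = p^r \phi(1 - \gamma + \gamma p) + (1 - p^r)\, \phi(\gamma(p - b)),
\]
where $p^0 = 1$. Write $n_1 = q\ell + q^2 + 1$.

\begin{lemma} \label{l_block}
If $(1 - q^{-r}) b \leq 1/q$, then there are subspaces $U_x \in \Gr(\ell^r, \ell^r n_1)$, $x \in [q]^\ell$, such that $d_G(U_x,U_y)^2 = \ell^r f_{r,\gamma,b}(p(x,y))$ for all $x,y$.
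\end{lemma}
\begin{proof}
For a tuple $J \in [\ell]^r$, let $e_J(x,y)$ be $1$ if $x$ and $y$ agree in every position of $J$, and $0$ otherwise. This is the Gram matrix of a family of standard basis vectors of $\R^{q^r}$. Projecting them orthogonally to the all-ones vector shows that $e_J - q^{-r}$ is positive semidefinite, of rank at most $q^r$. Averaging over single positions, we see that $p - 1/q$ is positive semidefinite, of rank at most $q\ell$. With $\mu = 1 - \gamma + \gamma b \geq 0$, consider the kernel
\[
K_J = \gamma(p - b) + \mu e_J = \gamma\left( p - \frac1q \right) + \mu\left( e_J - \frac{1}{q^r} \right) + \left[ \gamma\left( \frac1q - b \right) + \frac{\mu}{q^r} \right].
\]
The constant in square brackets is an affine function of $\gamma$. It is positive at $\gamma = 0$ and, by assumption, nonnegative at $\gamma = 1$. Thus $K_J$ is positive semidefinite and has rank at most $n_1$. Its diagonal entries are $1$, so it is the Gram matrix of unit vectors $v_J(x) \in \R^{n_1}$.

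Take mutually orthogonal copies of $\R^{n_1}$, one for each $J$, and let $U_x$ be spanned by the vectors $v_J(x)$, each placed in its own copy. Then $\U_x^\T \U_y$ is diagonal with entries $K_J(x,y)$, so $d_G(U_x,U_y)^2 = \sum_J \phi(K_J(x,y))$. If $p = p(x,y)$, then exactly $(p\ell)^r$ tuples have $e_J(x,y) = 1$, and for these $K_J(x,y) = 1 - \gamma + \gamma p$. For all other tuples $K_J(x,y) = \gamma(p-b)$.
\end{proof}

\begin{proof}[Proof of \Cref{t_lower}]
Squared geodesic distances add under orthogonal direct sums, so we may add the functions provided by \Cref{l_block}. We first build a convex function with adjustable slope. Let $b_0 = q/(q^2 - 1)$. Then $b_0 > 1/q$, and \Cref{l_block} applies for all $r \leq 2$ and $b \leq b_0$. For $\tau \in [0,1]$ and $p \in [0,b_0]$, define
\[
w_\tau(p) = f_{2,1,b_0}(p) + 2 f_{0,\tau,0}(p) = p^2\phi(p) + (1 - p^2)\phi(b_0 - p) + 2\phi(1 - \tau + \tau p).
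\]
As $q \to \infty$, the first and second derivatives of $f_{2,1,b_0}$ tend to $\pi$ and $2$ respectively, uniformly on $[0,b_0]$. The last term has second derivative in $[0,4]$. It vanishes for $\tau = 0$, and for $\tau = 1$ its first derivative tends to $-2\pi$. We may therefore fix a constant $q \geq 10$ such that on $[0,b_0]$,
\begin{equation} \label{convex}
w_0' \geq 2, \qquad w_1' \leq -2, \qquad \text{and} \qquad 1 \leq w_\tau'' \leq 7 \quad \text{for all } \tau \in [0,1].
\end{equation}

Next we consider $r = 1$. On each side of $b$, the function $f_{1,\gamma,b}$ is smooth, and its first two derivatives are bounded by an absolute constant. At $b$, its derivative jumps by $-2\pi\gamma(1-b)$. Hence there is an absolute constant $L$ such that $f_{1,\gamma,b}$ is $L$-Lipschitz and
\begin{equation} \label{corner}
f_{1,\gamma,b}(p) = -\pi\gamma(1-b)|p - b| + R_{\gamma,b}(p), \qquad \text{where } R_{\gamma,b}' \text{ is $L$-Lipschitz.}
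\end{equation}

Fix a constant $\varepsilon > 0$ with $4\varepsilon L < 1$ and $[1/q - \varepsilon, 1/q + \varepsilon] \subseteq (0,b_0)$. Let $\ell$ be large, and let $j_0$ and $j_1$ be the least and greatest integers $j$ with $|j/\ell - 1/q| \leq \varepsilon$. Given parameters $\tau \in [0,1]$ and $\gamma_i \in [0,1]$ for $j_0 < i < j_1$, define
\[
D_j = \ell^2 w_\tau(j/\ell) + 2\ell \sum_{j_0 < i < j_1} f_{1,\gamma_i,i/\ell}(j/\ell) \qquad \text{for } j_0 \leq j \leq j_1 .
\]
The sum has at most $2\varepsilon\ell$ terms. By \Cref{l_block}, there are subspaces $U_x \in \Gr(k_0,n_0)$, $x \in [q]^\ell$, with $k_0 \leq 3\ell^2 + 4\varepsilon\ell^2 \leq 4\ell^2$ and $n_0 = k_0 n_1 \leq C\ell^3$, such that $d_G(U_x,U_y)^2 = D_j > 0$ whenever $x$ and $y$ agree in exactly $j$ positions and $j_0 \leq j \leq j_1$.

We claim that the parameters can be chosen so that all the $D_j$ are equal. By the mean value theorem, there is $z \in [0,b_0]$ such that
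\[
\frac{D_{j_0+1} - D_{j_0}}{\ell} = w_\tau'(z) + \zeta, \qquad \text{where } |\zeta| \leq 4\varepsilon L < 1 .
\]
By \eqref{convex}, this is positive when $\tau = 0$ and negative when $\tau = 1$, whatever the other parameters are. Now let $j_0 < j < j_1$, and take second differences with step $1/\ell$ at the point $j/\ell$. The second difference of $|p - i/\ell|$ is $2/\ell$ if $i = j$ and $0$ otherwise, and that of $R_{\gamma,b}$ is at most $L/\ell^2$ in absolute value. So by \eqref{corner}, there is $z_j \in [0,b_0]$ such that
\[
D_{j+1} - 2D_j + D_{j-1} = w_\tau''(z_j) - 4\pi\gamma_j(1 - j/\ell) + \zeta_j, \qquad \text{where } |\zeta_j| \leq 4\varepsilon L < 1 .
\]
Since $4\pi(1 - b_0) > 8$, \eqref{convex} shows that this is positive when $\gamma_j = 0$ and negative when $\gamma_j = 1$, again whatever the other parameters are.

The Poincar\'e--Miranda theorem (see \cite{K97}) states that continuous functions $h_1, \ldots, h_s$ on $[0,1]^s$ have a common zero if each $h_i$ is positive where the $i$th coordinate is $0$ and negative where it is $1$. It provides parameters for which the first difference at $j_0$ and all of the second differences vanish. This proves the claim.

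Finally, choose $m = \lfloor e^{\varepsilon^2\ell} \rfloor$ words of $[q]^\ell$ independently and uniformly at random. By Hoeffding's inequality, a given pair has $|p(x,y) - 1/q| > \varepsilon$ with probability at most $2e^{-2\varepsilon^2\ell}$. Since $\binom{m}{2} \cdot 2e^{-2\varepsilon^2\ell} < 1$, there is a choice with no such pair. The corresponding $m$ subspaces are at the same positive geodesic distance from each other.

Given $k \leq n/2$, take $\ell = \lfloor c' \min\{k^{1/2}, n^{1/3}\} \rfloor$, where the constant $c' > 0$ is small enough that $k_0 \leq k$ and $n_0 \leq n/2$. Then $n_0 + k - k_0 \leq n$, so \eqref{padding} gives $N^{d_G}(k,n) \geq m$. If $\ell$ is too small for the construction, then $\min\{k^{1/2}, n^{1/3}\}$ is bounded, and the theorem follows from $N^{d_G}(k,n) \geq 2$ after decreasing $c$.
\end{proof}

\Cref{t_upper,t_lower} together give the following picture.

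\begin{corollary} \label{c_growth}
Let $k = k(n) \leq n/2$ and let $n \to \infty$.
\begin{enumerate}
\item $N^{d_G}(k,n)$ is polynomial in $n$ if $k$ is bounded, and superpolynomial if $k/(\log n)^2 \to \infty$.
\item $N^{d_G}(k,n) \leq \exp((\log n)^{O(1)})$ if and only if $k \leq (\log n)^{O(1)}$.
\item If $k \geq n^{\Omega(1)}$, then $N^{d_G}(k,n) = \exp(n^{\Theta(1)})$.
\end{enumerate}
\end{corollary}

\section{Fubini-Study distance} \label{fubini}

The Pl\"ucker embedding sends a subspace with orthonormal basis $u_1, \ldots, u_k$ to the line spanned by $u_1 \wedge \ldots \wedge u_k \in \bigwedge^k \R^n$, and it turns $d_{FS}$ into the angle between lines. Balla and Sudakov \cite{BS19} combined this with Gerzon's bound to get $N^{d_{FS}}(k,n) = O(n^{2k})$, and suggested that the Pl\"ucker relations might give more. Wang and Ye \cite{WY25} used them to reduce the leading coefficient from $1/(2\,k!^2)$ to $1/(k!\,(k+1)!)$. We use them, in the form $u_1 \wedge \ldots \wedge u_k \wedge u_l = 0$, to reduce the exponent. Like Balla's work on lines \cite{B21}, the argument is based on the Frobenius inner product. For $k = 1$ it recovers the bound $O(n/\cos^2\alpha)$ of Glazyrin and Yu \cite{GY18}.

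\begin{theorem} \label{t_fubini}
For all $1 \leq k < n$,
\[
\binom{n}{k} \leq N^{d_{FS}}(k,n) \leq 4(k+1)^2 \binom{n}{k+1} + 1 .
\]
Moreover, $N^{d_{FS}}_\alpha(k,n) \leq 4(k+1)(n-k)/\cos^2\alpha + 1$ for all $0 < \alpha < \pi/2$.
\end{theorem}
\begin{proof}
The coordinate subspaces are at pairwise distance $\pi/2$, which gives the lower bound. For the upper bounds, let $U_1, \ldots, U_m$ be at common distance $\alpha > 0$, with $m \geq 2$, and let $\lambda = \cos^2\alpha < 1$. Let $P_i$ be the orthogonal projection of $\R^n$ onto $U_i$, and let $\Omega_i$ be the orthogonal projection of $\bigwedge^k \R^n$ onto the Pl\"ucker line of $U_i$. Then $\inprod{\Omega_i}{\Omega_j} = \det(\U_i^\T \U_j)^2$ equals $\lambda$ for $i \neq j$ and $1$ for $i = j$. Averaging over $i \in [m]$, define
\[
A = \E\, \Omega_i, \qquad B = \E\, P_i, \qquad \Sigma = \E\, (\Omega_i \otimes P_i), \qquad v = k - \|B\|_F^2 .
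\]
For every $i$, we have $\inprod{\Omega_i}{A} = a$, where $a = \lambda + (1-\lambda)/m$. Hence $\|A\|_F^2 = a$ and $\inprod{\Sigma}{A \otimes B} = a\|B\|_F^2 = \|A \otimes B\|_F^2$. Also $\|\Sigma\|_F^2 = \lambda\|B\|_F^2 + (1-\lambda)k/m$, and therefore
\begin{equation} \label{product}
\|\Sigma - A \otimes B\|_F^2 = \|\Sigma\|_F^2 - a\|B\|_F^2 = \frac{(1-\lambda)v}{m}.
\end{equation}

Let $\Lambda \colon \bigwedge^k \R^n \otimes \R^n \to \bigwedge^{k+1} \R^n$ be the linear map sending $\omega \otimes x$ to $\omega \wedge x$. It satisfies $\Lambda\Lambda^\T = (k+1)I$, and $\Lambda(\Omega_i \otimes P_i) = 0$ for all $i$. So $\Lambda\Sigma = 0$, and \eqref{product} gives
\[
\|\Lambda(A \otimes B)\|_F^2 \leq \frac{(k+1)(1-\lambda)v}{m}.
\]

To bound the left side from below, let $e_1, \ldots, e_n$ be an orthonormal eigenbasis of $B$, with eigenvalues $1 \geq \beta_1 \geq \ldots \geq \beta_n \geq 0$, and let $\tau = \sum_{l > k}\beta_l$. Write a unit vector of $\bigwedge^k \R^n$ as $\omega = \sum_J c_J e_J$, where $J$ ranges over the $k$-subsets of $[n]$ and $e_J$ is the corresponding wedge product. Then
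\[
\sum_{l=1}^n \beta_l^2 |\omega \wedge e_l|^2 = \sum_J c_J^2 \sum_{l \notin J} \beta_l^2 \geq \sum_{l > k}\beta_l^2 \geq \frac{\tau^2}{n-k}.
\]
Summing over an orthonormal eigenbasis of $A$, with the squared eigenvalues as weights, we get $\|\Lambda(A \otimes B)\|_F^2 \geq a\tau^2/(n-k)$. Since $\tr B = k$, we also have
\[
v = \sum_{l=1}^n \beta_l(1 - \beta_l) \leq \sum_{l \leq k}(1 - \beta_l) + \sum_{l > k}\beta_l = 2\tau .
\]
On the other hand, $v$ is the average of $k - \inprod{P_i}{P_j} = \sum_l \sin^2\theta_l \geq 1 - \prod_l \cos^2\theta_l$ over all ordered pairs $i,j$, so $v \geq (1 - 1/m)(1-\lambda) > 0$. Putting these inequalities together,
\[
a(m-1)(1-\lambda) \leq a m v \leq 4(k+1)(n-k)(1-\lambda).
\]
Thus $m - 1 \leq 4(k+1)(n-k)/a$. Finally, $a \geq \lambda$, and $a = \|A\|_F^2 \geq 1/\binom{n}{k}$ because $\tr A = 1$. These give the two upper bounds.
\end{proof}

\section{Concluding remarks} \label{concluding}

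\Cref{t_lower} transfers to the rotation group. If $R_U$ is the reflection in a subspace $U$, then the eigenvalues of $R_U R_V$ other than $1$ are $e^{\pm 2i\theta_l}$, for the nonzero principal angles $\theta_l$ between $U$ and $V$. The standard Riemannian distance between $X, Y \in SO(n)$ is proportional to the Euclidean norm of the vector of arguments, taken in $(-\pi,\pi]$, of the eigenvalues of $X^{-1}Y$. Hence an equiangular set $U_1, \ldots, U_m$ for $d_G$ gives equidistant rotations $R_{U_1}R_{U_i}$. So $SO(n)$ contains $\exp(\Omega(n^{1/3}))$ equidistant points, whereas a maximal torus of $SO(n)$ contains only $O(n\log n)$ by \cite{GXZ26}.

Our bounds do not determine the exponents for the geodesic distance. For fixed $k$, the best lower bound we know is still $\Omega(n^2)$, since the construction in \cref{construction} needs $k$ to grow. Is there a fixed $k$ for which $N^{d_G}(k,n)$ is superquadratic? At the other extreme, $\max_k \log N^{d_G}(k,n)$ lies between $\Omega(n^{1/3})$ and $O(n^2)$, and it would be interesting to know whether it is at least linear in $n$.

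For the Fubini-Study distance, \Cref{t_fubini} leaves a gap of order $n$. The upper bound has the right order for $k = 1$, by de Caen's construction, but we know of no family of size $\omega(n^k)$ for any fixed $k \geq 2$. The first case to settle is whether $N^{d_{FS}}(2,n) = O(n^2)$.

\end{document}
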